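# A short proof of the matching bound for the regularity of squarefree powers of edge ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erey, Herzog, Hibi and Saeedi Madani proved that $\operatorname{reg} I(G)^{[2]}\le \nu(G)+2$ for every graph $G$. They asked whether $\operatorname{reg} I(G)^{[k]}\le\nu(G)+k$ for all $k\le \nu(G)$, which Seyed Fakhari later proved. We give a one-page proof of a sharper inequality, for all $k$ at once. It uses one alternating path and one short exact sequence, and no earlier result on edge ideals. We also give short proofs of the original paper's lower bound and of its theorem on trees with a perfect matching.

## 1. Introduction

Let $G$ be a finite simple graph on the vertex set $V$, let $K$ be any field, and let $S=K[x_v:v\in V]$. For $W\subseteq V$ put $x_W=\prod_{v\in W}x_v$, and let $\nu(W)$ be the matching number of the induced subgraph $G[W]$. In particular, $\nu(G)=\nu(V)$.

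The $k$th *squarefree power* $I(G)^{[k]}$ of the edge ideal is generated by the monomials $x_W$, where $W$ is the vertex set of a matching with $k$ edges. Thus

$$\text{a monomial with support } W \text{ lies in } I(G)^{[k]}\iff \nu(W)\ge k. \tag{1}$$

### Previous results

We are concerned with the inequality

$$\operatorname{reg} I(G)^{[k]}\le \nu(G)+k\qquad (1\le k\le\nu(G)). \tag{2}$$

The case $k=1$ is due to Hà and Van Tuyl [8, Theorem 6.7]. The case $k=\nu(G)$ follows from a theorem of Bigdeli, Herzog and Zaare-Nahandi [2].

The case $k=2$ is the main regularity theorem of Erey, Herzog, Hibi and Saeedi Madani [6, Theorem 2.11], who posed (2) as their Question 2.3. Their proof passes through six lemmas in order to control the ideals $I(G)^{[2]}:x_ax_b$. It also uses the case $k=1$ and Fröberg's theorem.

Erey and Hibi [7] proved (2) for forests. Seyed Fakhari proved it for several further classes [14], and then for all graphs [15]. Hibi and Seyed Fakhari [11] adapted that proof to bounded powers. As presented in [11], the argument is an induction on $k$ with a second induction for the colon ideals. It relies on the case $k=1$, on Banerjee's ordering of the generators of $I(G)^k$, and on Banerjee's theory of even-connections [1].

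### What is new

Call $A\subseteq V$ *coverable* if some maximum matching of $G$ covers every vertex of $A$. Put

$$\rho_k(G)=\max\{|A| : A\text{ is coverable and }\nu(A)<k\}.$$

**Theorem 1.** *For every graph $G$ and every $1\le k\le\nu(G)$,*

$$\operatorname{reg} I(G)^{[k]}\ \le\ \rho_k(G)+1\ \le\ \nu(G)+k.$$

Taking $k=2$ gives [6, Theorem 2.11]. (If $\nu(G)<2$, the ideal is zero and there is nothing to prove.)

The main contribution is the proof, which occupies Section 2. It needs no induction on $k$, no ordering of generators, and no description of colon ideals as edge ideals. It proves the case $k=1$ along with the others. Besides $\operatorname{reg}I=\operatorname{reg}(S/I)+1$, it uses only the following two facts, where the zero module has regularity $-\infty$.

* **(F1)** If $0\to L\to E\to Q\to0$ is an exact sequence of finitely generated graded modules, then $\operatorname{reg}E\le\max\{\operatorname{reg}L,\operatorname{reg}Q\}$. This follows from the long exact sequence of Tor.
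* **(F2)** If $J$ is generated by a possibly empty set of variables, then $\operatorname{reg}(S/J)=0$. This follows from the Koszul complex.

To my knowledge, the intermediate bound $\rho_k(G)+1$ is also new. It can be much smaller than $\nu(G)+k$. For a complete graph, for example, it gives the exact value $2k$.

Section 3 shows that the same proof gives the bounded-power theorem of [11]. Section 4 gives short proofs of two other results of [6]: the lower bound, and the theorem on trees that is highlighted in its introduction. Neither section is needed for Theorem 1.

## 2. Proof of Theorem 1

**Lemma 2.** *Let $A\subseteq W\subseteq V$, and let $v\in V$ satisfy $\nu(W\cup\{v\})>\nu(W)$. If $A$ is coverable, then so is $A\cup\{v\}$.*

*Proof.* Let $M$ be a maximum matching of $G$ that covers $A$. We may assume that $M$ misses $v$. By hypothesis, every maximum matching of $G[W\cup\{v\}]$ covers $v$. Let $N$ be one of them.

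The component of $v$ in the symmetric difference $M\triangle N$ is an alternating path $P$ that starts at $v$ with an edge of $N$. Its last edge belongs to $M$, since otherwise $M\triangle P$ would be a larger matching than $M$. Let $w$ be its last vertex. Every other vertex of $P$ is covered by $N$, and so lies in $W\cup\{v\}$.

If $w\in W$, then $N\triangle P$ is a maximum matching of $G[W\cup\{v\}]$ that misses $v$, which is impossible. Hence $w\notin W$, and in particular $w\notin A$. The maximum matching $M\triangle P$ covers $v$ and every vertex covered by $M$ except $w$. So it covers $A\cup\{v\}$. ∎

*Proof of Theorem 1.* Write $I=I(G)^{[k]}$ and $\rho=\rho_k(G)$.

Suppose that a maximum matching $M$ covers $A$ and that $\nu(A)<k$. At most $k-1$ edges of $M$ have both ends in $A$, and the others have at most one end in $A$. Hence $|A|\le\nu(G)+k-1$. This proves the second inequality.

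For the first inequality, given $A,B\subseteq V$, put

$$J_{A,B}=(I:x_A)+(x_b:b\in B).$$

We claim that

$$\operatorname{reg}(S/J_{A,B})\le\rho-|A|\qquad\text{whenever $A$ is coverable.} \tag{3}$$

The theorem is the case $A=B=\emptyset$. We prove (3) by downward induction on $|A|+|B|$.

If $\nu(A)\ge k$, then $S/J_{A,B}=0$ by (1). So assume $\nu(A)<k$. Then $|A|\le\rho$, and therefore (F2) gives (3) if $J_{A,B}=(x_b:b\in B)$.

Otherwise, by (1), there is a set $C\subseteq V\setminus B$ with $\nu(A\cup C)\ge k$. Take $C$ minimal under inclusion. Then $C$ is nonempty and disjoint from $A$. Pick $v\in C$ and put $W=A\cup(C\setminus\{v\})$. By minimality,

$$\nu(W)<k\le\nu(W\cup\{v\}),$$

so $A\cup\{v\}$ is coverable by Lemma 2.

Since $v\notin A\cup B$, we have $J_{A,B}:x_v=J_{A\cup\{v\},B}$. This gives the exact sequence

$$0\to (S/J_{A\cup\{v\},B})(-1)\xrightarrow{\ x_v\ } S/J_{A,B}\to S/J_{A,B\cup\{v\}}\to0 .$$

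By induction, both outer terms have regularity at most $\rho-|A|$. By (F1), so does the middle term. ∎

**Origin of the ideas.** Switching along an alternating path is classical. The coverable sets are the independent sets of the matching matroid of Edmonds and Fulkerson [5], although we do not use this fact. The exact sequence is the standard deletion–link step, as in [4]. Applying it only at variables that occur in a minimal generator is the idea behind the theta-number of Bıyıkoğlu and Civan [3]; see also Lew [12]. When $G$ has a perfect matching, every set is coverable, and in that case the count $|A|\le\nu(G)+k-1$ appears in [16, §8].

The new step is to combine these through Lemma 2. It shows that the recursion only ever meets coverable sets, so the same count works in every graph.

## 3. Bounded powers

Fix $\mathbf c\in\mathbb Z_{\ge0}^V$, and call a monomial *$\mathbf c$-bounded* if it divides $\prod_v x_v^{c_v}$. Let $(I(G)^k)_{\mathbf c}$ be the ideal generated by the $\mathbf c$-bounded monomials in $I(G)^k$. Let $\delta_{\mathbf c}$ be the largest $k$ for which this ideal is nonzero.

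**Theorem 3** (Hibi–Seyed Fakhari [11]). *For $1\le k\le\delta_{\mathbf c}$, we have $\operatorname{reg}(I(G)^k)_{\mathbf c}\le\delta_{\mathbf c}+k$.*

*Proof.* Let $I=(I(G)^k)_{\mathbf c}$. Form a graph $G'$ with vertices $(v,i)$, where $v\in V$ and $1\le i\le c_v$, by joining $(u,i)$ to $(v,j)$ whenever $uv$ is an edge of $G$. For $W\subseteq V(G')$ put $x_W=\prod_{(v,i)\in W}x_v\in S$. Then $x_W\in I$ if and only if $\nu(G'[W])\ge k$. The same observation for all $k$ gives $\delta_{\mathbf c}=\nu(G')$.

Repeat the proof of (3) with $\rho=\rho_k(G')$, with $A$ coverable in $G'$, and with $B\subseteq V$. Only the choice of $C$ changes.

Suppose that $J_{A,B}$ is neither $S$ nor $(x_b:b\in B)$. Then $I:x_A$ has a minimal monomial generator $m\ne1$ outside $(x_b:b\in B)$. The monomial $mx_A$ is the least common multiple of $x_A$ and a generator of $I$, so it is $\mathbf c$-bounded. Hence $m=x_C$ for some $C\subseteq V(G')\setminus A$.

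Pick $(v,i)\in C$, and note that $v\notin B$. By the minimality of $m$ and Lemma 2, the set $A\cup\{(v,i)\}$ is coverable. The exact sequence given by multiplication by $x_v$ completes the induction as before. Thus $\operatorname{reg}I\le\rho_k(G')+1\le\delta_{\mathbf c}+k$. ∎

## 4. The lower bound and the theorem on trees

Let $\nu_1(G)$ be the induced matching number of $G$.

**Theorem 4** ([6, Theorem 2.1]). *For $1\le k\le\nu_1(G)$, we have $\operatorname{reg}I(G)^{[k]}\ge\nu_1(G)+k$.*

*Proof.* Let $e_1,\dots,e_r$ be an induced matching with $r=\nu_1(G)$, and let $U$ be its vertex set. Let $\Delta$ be the restriction to $U$ of the Stanley–Reisner complex of $I(G)^{[k]}$. By Hochster's formula [9, Theorem 8.1.1], $\widetilde H_d(\Delta;K)\ne0$ implies $\operatorname{reg}I(G)^{[k]}\ge d+2$.

The faces of $\Delta$ are the subsets of $U$ that contain at most $k-1$ of the edges $e_i$. Hence $\dim\Delta\le r+k-2$. Writing $\partial F$ for the complex of proper subsets of $F$, we see that $\Delta$ contains the join

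$$\partial(e_1\cup\dots\cup e_k)*\partial e_{k+1}*\dots*\partial e_r .$$

This join is a sphere of dimension $r+k-2$. Its fundamental cycle is not a boundary, because $\Delta$ has no faces of higher dimension. So $\widetilde H_{r+k-2}(\Delta;K)\neq0$. ∎

A monomial ideal has *linear quotients* if its minimal generators can be ordered $m_1,\dots,m_s$ so that $(m_1,\dots,m_{j-1}):m_j$ is generated by variables for each $j\ge2$. Such an ideal has a linear resolution if it is generated in one degree [9, Proposition 8.2.1].

**Theorem 5.** *Let $G$ be a connected graph with a perfect matching and with $\nu(G)\ge2$. Then $I(G)^{[\nu(G)-1]}$ has linear quotients.*

*Proof.* Let $H$ be the graph on $V$ in which $uv$ is an edge when $G-\{u,v\}$ has a perfect matching. The minimal generators of $I(G)^{[\nu(G)-1]}$ are the monomials $x_{V\setminus f}$ with $f\in E(H)$.

Fix a perfect matching $M$ of $G$, and write $v'$ for the partner of $v$. If $uv\in E(G)$, then $u'v'\in E(H)$. To see this, delete $uv$ from $M$ if $uv\in M$, and otherwise replace the two edges $uu'$ and $vv'$ by $uv$. Thus $H$ contains a spanning copy of $G$, and so $H$ is connected.

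Order the edges $f_1,\dots,f_s$ of $H$ so that each edge after the first meets an earlier one, and put $m_j=x_{V\setminus f_j}$. For $j\ge 2$,

$$(m_1,\dots,m_{j-1}):m_j=(x_{f_j\setminus f_i}:i<j).$$

Each listed generator is either $x_{f_j}$ or a variable dividing $x_{f_j}$, and at least one is a variable. So this ideal is generated by variables. ∎

I claim no novelty for the statement of Theorem 5, which can also be deduced from the work of Navarra, Qureshi and Terai [13] together with [10, Theorem 2.2]. The last paragraph of the proof is one implication of the latter theorem.

A matching is *restricted* if it has an edge that is joined by no edge of $G$ to any other edge of the matching. Let $\nu_0(G)$ be the largest size of a restricted matching.

**Corollary 6** ([6, Theorem 4.5]). *If $G$ is a tree with a perfect matching, then $I(G)^{[\nu_0(G)]}$ has linear quotients, and hence a linear resolution.*

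*Proof.* If $\nu_0(G)=\nu(G)$, the ideal is the principal ideal $(x_V)$. Otherwise $\nu(G)\ge2$, and contracting the edges of the perfect matching $M$ gives a tree with at least two nodes. Let $e\in M$ be a leaf of this tree, and let $f\in M$ be its only neighbour. The edge $e$ shows that $M\setminus\{f\}$ is restricted. Hence $\nu_0(G)=\nu(G)-1$, and Theorem 5 applies. ∎

## References

1. A. Banerjee, The regularity of powers of edge ideals, *J. Algebraic Combin.* 41 (2015), 303–321.
2. M. Bigdeli, J. Herzog, R. Zaare-Nahandi, On the index of powers of edge ideals, *Comm. Algebra* 46 (2018), 1080–1095.
3. T. Bıyıkoğlu, Y. Civan, Bounding the collapsibility number of simplicial complexes and graphs, arXiv:2201.13046.
4. H. Dao, C. Huneke, J. Schweig, Bounds on the regularity and projective dimension of ideals associated to graphs, *J. Algebraic Combin.* 38 (2013), 37–55.
5. J. Edmonds, D. R. Fulkerson, Transversals and matroid partition, *J. Res. Nat. Bur. Standards* 69B (1965), 147–153.
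6. N. Erey, J. Herzog, T. Hibi, S. Saeedi Madani, Matchings and squarefree powers of edge ideals, *J. Combin. Theory Ser. A* 188 (2022), 105585; arXiv:1909.11420.
7. N. Erey, T. Hibi, Squarefree powers of edge ideals of forests, *Electron. J. Combin.* 28(2) (2021), P2.32.
8. H. T. Hà, A. Van Tuyl, Monomial ideals, edge ideals of hypergraphs, and their graded Betti numbers, *J. Algebraic Combin.* 27 (2008), 215–245.
9. J. Herzog, T. Hibi, *Monomial Ideals*, GTM 260, Springer, 2011.
10. T. Hibi, A. A. Qureshi, S. Saeedi Madani, Complementary edge ideals, arXiv:2508.09837.
11. T. Hibi, S. A. Seyed Fakhari, Bounded powers of edge ideals: regularity and linear quotients, arXiv:2502.01768.
12. A. Lew, Collapsibility of simplicial complexes of hypergraphs, *Electron. J. Combin.* 26 (2019).
13. F. Navarra, A. A. Qureshi, N. Terai, On the linearity of squarefree powers of edge ideals, arXiv:2607.00838.
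14. S. A. Seyed Fakhari, On the Castelnuovo–Mumford regularity of squarefree powers of edge ideals, arXiv:2207.08559.
15. S. A. Seyed Fakhari, Matchings and Castelnuovo–Mumford regularity of squarefree powers of edge ideals, Theorem 3.2, as cited in [11].
16. *Cohen–Macaulay squarefree powers of edge ideals of very well-covered graphs*, arXiv:2603.02824.
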